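\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,etoolbox}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ass}{Assumption}
\newtheorem{restated}{Theorem}
\newenvironment{manualtheorem}[1]{\renewcommand\therestated{#1}\restated}{\endrestated}
\AtEndEnvironment{defi}{\hfill$\lozenge$}
\AtEndEnvironment{ex}{\hfill$\clubsuit$}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dv}{\widehat{D}_V}
\newcommand{\Dh}{\widehat{D}_H}
\newcommand{\Dt}{\widehat{D}^t}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bD}{\mathbb{D}}
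\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\xker}{\mathrm{xker}}
\newcommand{\Op}{\mathrm{Op}}

\title[Effective Operators and the Linear Obstruction]{Dirac Operators on Orbifold Resolutions:\\ Effective Operators and the Linear Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D_t$ be a Dirac operator on a manifold obtained from an orbifold by gluing ALE spaces of size $t$ along a singular stratum $S$ of codimension at least four. Majewski's linear gluing theorem relates $D_t$ to model operators if the fibrewise kernels form a vector bundle, and it gives a uniformly bounded right-inverse if an obstruction map vanishes. We remove the first hypothesis for oriented fibrations and analyse the second.

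Without any condition on the kernels, the resolvent of $D_t$ is $O(t^{1/4})$-close in norm to that of the direct sum of the orbifold operator and a massive Dirac operator on a finite rank bundle over $S$. A uniform estimate, the linear gluing sequence and the index formula follow. When the rank is constant we compute the obstruction to leading order, and with it the eigenvalues of $D_t$ up to $o(t)$. For the Hodge--de Rham operator we determine the rank of the obstruction. It is zero for all Ricci-flat ALE fibres in codimension four, so the isentropicity hypothesis in the resolution of $\mathrm{Spin}(7)$-orbifolds along such strata always holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Preface}

A gluing construction in gauge theory or special holonomy starts from an approximate solution on a nearly singular space and ends with the inversion of a linear operator. That operator is usually of Dirac type, and the construction depends on how its inverse behaves as the gluing parameter tends to zero \cite{Wal17,JK21,Pla20,Maj25b}.

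The singular spaces in this paper are Riemannian orbifolds $(X,g)$ with a smooth singular stratum $S$ of codimension $m\geq4$. A resolution $(X_t,g_t)$ replaces each normal cone by an asymptotically locally Euclidean (ALE) space $M_s$, scaled by $t$. The spaces $M_s$ form an asymptotically conical fibration (ACF) $N\to S$. A Dirac operator $D_t$ on $X_t$ resembles an orbifold operator $D$ away from $S$, and an adiabatic family $t^{-1}\Dv+\Dh$ on $N$ near $S$.

Majewski's Uniform Linear Gluing Theorem \cite[Thm.~9.1]{Maj25a} combines these two models. It assumes that the kernels and cokernels of $\Dv$ form vector bundles over $S$ \cite[Assumption~5]{Maj25a}. It bounds $D_t$ from below off an approximate kernel and provides an exact sequence
\[
0\to\ker(D_t)\to\xker(D_t)\xrightarrow{\ \ob_t\ }\mathrm{xcoker}(D_t)\to\mathrm{coker}(D_t)\to0 .
\]
If $\ob_t=0$, then $D_t$ has a uniformly bounded right-inverse. The map $\ob_t$ is defined implicitly, and its vanishing is a hypothesis of the existence theorem for $\mathrm{Spin}(7)$-metrics in \cite{Maj25b}. This leaves two things to be understood:
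\begin{center}
\textbf{What models $D_t$ when the vertical kernels jump,\\ and when is the obstruction zero?}
\end{center}

The first question is delicate because the essential spectrum of $\Dv$ is the whole real line. There is no bundle of low eigenmodes which could replace the kernels. Moreover, sections of bounded energy may concentrate at scale $\sqrt t$ along the locus where the kernel jumps, so $\Dv$ has to be modelled to second order there. We construct a finite rank model of this accuracy and combine it with a weighted Hardy inequality on $X_t$.

Spectral convergence for isolated singularities has been studied by B\"ar \cite{Bar97}, Rowlett \cite{Row08} and Ann\'e and Takahashi \cite{AT15}; the last of these allows the small piece to carry harmonic forms. Fornasin \cite{For19} studies $\eta$-invariants under degeneration to cone-edge singularities. For compact fibres, the anticommutator estimate and the effective horizontal operator which we use go back to Bismut and Cheeger \cite{BC89}, Dai \cite{Dai91} and Goette \cite{Goe14}, and the link with the Leray spectral sequence to Mazzeo and Melrose \cite{MM90}. Splitting off the vertical kernel in a gluing problem is an idea we take from \cite{Wal17,Pla20,Maj25a}. We also use stabilisation as in the families index theorem \cite{AS71}, Grushin problems \cite{SZ07}, and Post's way of comparing operators on different Hilbert spaces \cite{Pos12}. None of our proofs relies on the analytic results of \cite{Maj25a}.

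Section \ref{sec:setup} fixes the geometric setting. Section \ref{sec:eff} constructs a finite rank bundle $\cF\to S$ containing all vertical kernels, together with an \emph{effective operator}
\[
\fD_t=\fD+t^{-1}A .
\]
Here $\fD$ is of Dirac type and $A$ is a Hermitian endomorphism whose kernel at $s$ is the $L^2$-kernel of $\Dv$ on $M_s$. If the rank is constant, then $A=0$ and $\fD$ is the adiabatic residue of \cite{Maj25a}. Otherwise we only ask that the vertical tangent bundle be oriented.

In Section \ref{sec:res} we show that this operator and $D$ account for the whole bounded part of the spectrum.

\begin{manualtheorem}{\ref{thm:res}}
There are unitary maps $U_t\colon L^2(X,E)\oplus L^2(S,\cF)\to L^2(X_t,E_t)$ such that
\[
\big\|U_t^*(D_t-i)^{-1}U_t-(D\oplus\fD_t-i)^{-1}\big\|\lesssim t^{1/4}.
\]
\end{manualtheorem}

Section \ref{sec:glue} deduces linear gluing without the constant rank hypothesis, at every real spectral parameter $z$. The approximate kernel $\xker$ is the spectral subspace of $D\oplus\fD_t$ for an interval around $z$.

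\begin{manualtheorem}{\ref{thm:glue}}
The operator $D_t-z$ is uniformly bounded from below on $\xker^\perp$, and there is an exact sequence
\[
0\to\ker(D_t-z)\to\xker\xrightarrow{\ \ob_t\ }\xker\to\mathrm{coker}(D_t-z)\to0
\]
with $\ob_t=(D\oplus\fD_t-z)|_{\xker}+O(t^{1/4})$. If $\mu_t$ is the least nonzero singular value of $\ob_t$, then the best right-inverse $G_t$ satisfies $\mu_t^{-1}\leq\|G_t\|\lesssim1+\mu_t^{-1}$.
\end{manualtheorem}

Section \ref{sec:ob} returns to constant rank, where $\xker=\ker(D-z)\oplus\ker(\fD-z)$, and computes the obstruction under one further regularity assumption.

\begin{manualtheorem}{\ref{thm:ob}}
After a change of basis which tends to the identity,
\[
\ob_t=\begin{pmatrix}O(t^{m-2})&t^{m/2-1}(\mathfrak b+o(1))\\ t^{m/2-1}(\mathfrak b^*+o(1))&t(\mathfrak w+o(1))\end{pmatrix}
\]
for explicit forms $\mathfrak b$ and $\mathfrak w$. They determine the eigenvalues of $D_t$ near $z$ up to $o(t)$.
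\end{manualtheorem}

Section \ref{sec:hodge} treats the Hodge--de Rham operator on an oriented resolution. Let $E_r^{p,q}$ be the Leray spectral sequence of $N\to S$.

\begin{manualtheorem}{\ref{thm:hodge}}
For $D_t=\rd+\rd^*$ and $z=0$,
\[
\mathrm{rank}(\ob_t)=\sum_{p\geq0,\ q>0}\big(\dim E_2^{p,q}-\dim E_\infty^{p,q}\big).
\]
This is zero if $m=4$ and the fibres are Ricci-flat. It is also zero if the fibres are K\"ahler with $b_1=0$ and locally constant K\"ahler class.
\end{manualtheorem}

As in \cite[Thm.~9.1]{Maj25a}, we treat only singularities of depth one. Our hypotheses are a quantitative form of the geometric setting of that theorem (Example \ref{ex:interp}). Our norms are different: the adiabatic H\"older norms of \cite{Maj25a} are defined only for constant rank, and we use graph norms in $L^2$ and the H\"older norms of Corollary \ref{cor:holder}. We do not claim that the exponent $1/4$ is optimal. The rate $t$ for eigenvalues in the constant rank case is attained (Example \ref{ex:kummer}).

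\section{Dirac Bundles on Orbifold Resolutions}\label{sec:setup}

This section describes the two model operators and the sense in which $D_t$ is close to them. Throughout, $t>0$ is sufficiently small and $\lesssim$ hides constants independent of $t$. An unadorned norm of a section is its $L^2$-norm, and $\|u\|_P=\|u\|+\|Pu\|$. Sections are moved between spaces as half-densities, so every unitary identification of bundles preserves $L^2$-norms.

\subsection{The Local Models}

Let $(X,g)$ be a closed Riemannian orbifold of dimension $n$. Its singular set is a closed, possibly disconnected, manifold $S$ of codimension $m\geq4$. The local model along $S$ is $\R^{n-m}\times\R^m/\Gamma$, where $\Gamma\neq1$ acts freely off the origin (type A). Let $E\to X$ be a complex Hermitian Dirac bundle with Dirac operator $D$.

Let $N_0\to S$ be the normal cone bundle, with metric $g_0$ and radius $r$. After rescaling $g$, the exponential map identifies $\{r\leq3\}$ with a neighbourhood of $S$. We extend $r$ smoothly by values greater than $3$ to the rest of $X$. Radial parallel transport identifies $E$ near $S$ with the pull-back $E_0$ of $E|_S$. Local frames over $S$ give coordinates $(s,x)$ on $N_0$ and trivialisations of $E_0$ in which Clifford multiplication is constant. Write $\widehat D_{0;V}$ for the Euclidean Dirac operator in $x$. Given an orthonormal frame $e_i$ of $TS$, write $\nabla^0_i$ for the covariant derivative of $E_0$ along the horizontal lift of $e_i$.

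Let $\nu\colon(N,\nu^*g_S+g_V)\to(S,g_S)$ be a Riemannian submersion with connected fibres $M_s$. Suppose that $N$ is the union of a compact set and an end identified over $S$ with $\{|x|\geq1\}\subset N_0$. Fix a smooth function $w>0$ with $w=|x|$ on the end and $w<1$ elsewhere. The symbol $O(w^a)$ includes the same bound for all derivatives by $\partial_s$ and $w\partial_x$.

\begin{defi}\label{def:acf}
Let $\widehat E\to N$ be a Hermitian Clifford module, with a Hermitian connection compatible with the sum connection on $\nu^*TS\oplus VN$, and let $\Theta$ be a Hermitian endomorphism of $\widehat E$. Denote by $\Dv$ the fibrewise Dirac operator. Denote by $\nabla_i$ the derivative along the horizontal lift of $e_i$, corrected by the mean curvature so that it preserves the fibrewise $L^2$-product. Put
\[
\Dh=\sum_i\cl(e_i)\nabla_i+\Theta,\qquad \Dt=t^{-1}\Dv+\Dh,\qquad g^t=\nu^*g_S+t^2g_V .
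\]
We call these data an \textbf{ACF Dirac bundle of rate} $\gamma\geq1$ if on the end there is a unitary identification $\widehat E\cong E_0$ such that
\begin{gather*}
g_V-g_{0;V}=O(w^{-\gamma}),\qquad \Dv-\widehat D_{0;V}=O(w^{-\gamma})\partial_x+O(w^{-1-\gamma}),\\
\Theta=O(w^{-\gamma}),\qquad \nabla_i-\nabla_i^0=O(w^{1-\gamma})\partial_x+O(w^{-\gamma}).
\end{gather*}
The identification is required to intertwine the Clifford multiplications, via the identity of $TS$ and the positive square root isometry between the vertical metrics.
\end{defi}

We fix such a bundle. A map is \emph{Clifford linear} if it commutes with the horizontal multiplications $\cl(e_i)$, and \emph{Clifford antilinear} if it anticommutes with them. A subspace is \emph{invariant} if they preserve it. The operator $\Dv$ is Clifford antilinear. Let $\cK_s$ be its $L^2$-kernel on $M_s$.

\begin{ass}\label{ass1}
Either the vertical bundle $VN$ is oriented, or $\dim\cK_s$ is locally constant.
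\end{ass}

The first alternative holds whenever $N$ and $S$ are oriented. Note that $m$ is even: otherwise the link would be $\mathbb{RP}^{m-1}$, which has odd Euler characteristic and does not bound.

\begin{ex}
Twist the spinors of the Eguchi--Hanson space by the trivial $\mathbb C^4$-bundle. For the trivial connection there is no $L^2$-kernel, by the Lichnerowicz formula. Relative to the end, the same bundle is the sum of two $\mathrm{SU}(2)$-bundles of charges $\pm1$ with connections that are trivial outside a ball. For this sum there is a kernel, by the relative index theorem. A loop through both connections is an ACF Dirac bundle over $S^1$ whose kernels jump.
\end{ex}

\subsection{Resolutions}

Let $X_t$ be obtained by gluing $\{tw\leq3\}\subset N$ to $\{r\geq t\}\subset X$ along $(s,x)\mapsto(s,tx)$. The functions $tw$ and $r$ combine to a function $\rho\gtrsim t$ on $X_t$. Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

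\begin{nota}
Fix finitely many charts and frames on $N$ and on $X$. Let $\partial$ stand for $\partial_s$ and $t^{-1}\partial_x$ on $N$, and for the coordinate derivatives on $X$. On $X_t$, a tensor is $O(h)$ if it and all its derivatives by $\rho\partial$ are $\lesssim h$. An operator is $\Op(h)$ if it has the form $O(h)\partial+O(h/\rho)$. Such an operator $P$ satisfies
\[
|Pu|\lesssim h|u|_1,\qquad\text{where } |u|_1=|\partial u|+\rho^{-1}|u|.
\]
Pointwise bounds on sections which are written in terms of $w$ refer to the volume form of $g^1$ on $N$.
\end{nota}

\begin{ass}\label{ass2}
$D_t$ is the Dirac operator of a Hermitian Dirac bundle $E_t\to(X_t,g_t)$. There are unitary identifications $E_t\cong\widehat E$ over $\{\rho\leq3\}$ and $E_t\cong E$ over $\{\rho\geq t\}$ under which
\begin{align}
g_t-g^t&=O(\rho^2),& D_t-\Dt&=\Op(\rho^2)&&\text{on }\{\rho\leq3\},\label{near}\\
g_t-g&=O((t/\rho)^\gamma),& D_t-D&=\Op((t/\rho)^\gamma)&&\text{on }\{\rho\geq t\}.\label{far}
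\end{align}
On the overlap, their composite agrees with $\widehat E\cong E_0\cong E$ up to $O(\rho)$.
\end{ass}

Assumptions \ref{ass1} and \ref{ass2} are in force from now on.

\begin{ex}\label{ex:interp}
Following \cite[Sec.~3, Sec.~4]{Maj25a}, let $\epsilon=t^\lambda$ and put
\[
g_t=\chi(\rho/\epsilon)g^t+(1-\chi(\rho/\epsilon))g_0+(1-\chi(w))(g-g_0).
\]
Interpolate the twisting connections in the same way. Then Assumption \ref{ass2} holds for $0\leq\lambda\leq\gamma/(\gamma+2)$, for three reasons.

First, $S$ is totally geodesic and the gauge is radial. Hence $g-g_0=O(r^2)$, and the connection forms differ by $O(r)$. Second, the metrics of the ACF and cone models differ by $O((t/\rho)^\gamma)$, and their connection forms by $\rho^{-1}$ times this. For $\rho\geq\epsilon$ we have $(t/\rho)^\gamma\leq\rho^2$. Third, the Dirac operator of $g^t$ differs from $\Dt$ by $t$ times Clifford multiplication with a multiple of the curvature of the horizontal distribution \cite[(4.26)]{BC89}, which is $tO(w)=O(\rho)$.

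The potential $\Theta$ allows for twisting connections which vary at order $t$, as happens for differential forms.
\end{ex}

Rescale a ball of radius comparable to $\rho$ to unit size. By \eqref{near} for $\rho\leq\sqrt t$ and \eqref{far} for $\rho\geq\sqrt t$, the operators $\rho D_t$ on these balls are uniformly elliptic, with coefficients bounded in every $C^k$. Summing the interior estimates gives, for each $p\in\R$,
\begin{equation}\label{interior}
\big\|\rho^p|u|_1\big\|\lesssim\|\rho^pD_tu\|+\|\rho^{p-1}u\|.
\end{equation}
The same holds with $D$ and $r$ for sections with compact support in $X\setminus S$.

\section{The Effective Operator on the Singular Stratum}\label{sec:eff}

We now replace $\Dv$ by an endomorphism of a finite rank bundle. Since $m\geq4$, the product of sections of orders $w^{1-m}$ and $w^{2-m}$ is integrable on $M_s$. For the same reason $\Dv$ is symmetric on sections which are $O(w^{2-m})$, and $\Dh$ may be integrated by parts whenever the product is $O(w^{3-2m})$.

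\subsection{Fredholm Theory on the Fibres}

Let $W^{k,2}_\beta$ and $C^{k,\alpha}_\beta$ be the usual weighted spaces on $M_s$ for the growth rate $w^\beta$. Thus $u\in L^2_\beta$ means $w^{-\beta-m/2}u\in L^2$.

\begin{lem}\label{lem:fibre}
Let $1-m<\beta<0$.
\begin{itemize}
\item[(i)] If $u=O(w^\beta)$, on one fibre or on $N$, and $\Dv u$ has compact support, then $u=O(w^{1-m})$.
\item[(ii)] The maps $\Dv\colon W^{1,2}_\beta\to L^2_{\beta-1}$ and $\Dv\colon C^{k+1,\alpha}_\beta\to C^{k,\alpha}_{\beta-1}$ are Fredholm. Their kernel is $\cK_s$ and their image is the annihilator of $\cK_s$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Lift $v=(1-\chi(w))u$ to $\R^m$. It decays, so it is the convolution of $\widehat D_{0;V}v=O(w^{\beta-\gamma-1})$ with the fundamental solution, which is homogeneous of degree $1-m$ and independent of $s$. For $a<0$ and $a\neq1-m$, this convolution maps $O(w^{a-1})$ to $O(w^{\max\{a,1-m\}})$. Finitely many iterations prove the claim.

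(ii) The operator $\widehat D_{0;V}$ has no homogeneous solutions of degree in $(1-m,0)$. By the theory of Lockhart and McOwen (\cite{LM85}, \cite[Ch.~4]{Mar02}), both maps are therefore Fredholm, and the image is the annihilator of the kernel at the dual rate $1-m-\beta\in(1-m,0)$. By (i) and elliptic regularity, the kernel at every rate in this interval is $\cK_s$.
\end{proof}

A \emph{bundle of order} $a$ is a finite rank vector bundle over $S$ whose fibre at $s$ is a space of sections over $M_s$, and which has local frames that are $O(w^a)$ on $N$. A bundle $\cC$ of order $1-m$ is \emph{transverse} if no nonzero element of any $\cK_s$ is orthogonal to $\cC_s$. In that case $(u,c)\mapsto\Dv u-c$ is a smooth family of surjective Fredholm maps $C^{k+1,\alpha}_{2-m}\oplus\cC_s\to C^{k,\alpha}_{1-m}$ for every $k$. Hence
\[
\Dv^{-1}\cC=\{u=O(w^{2-m}):\Dv u\in\cC\}
\]
is a bundle of order $2-m$. If $\cC$ is supported in a compact set, it has order $1-m$ by Lemma \ref{lem:fibre}(i).

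\subsection{The Effective Bundle}

For a bundle $\cF$ of order $1-m$ we use the fibrewise $L^2$-metric. We write $\iota$ for its inclusion into sections over $N$, and $\iota^*$ for the adjoint of $\iota$.

\begin{prop}\label{prop:F}
There are invariant bundles $\cF_0\subset\cF$ of order $1-m$, containing every $\cK_s$, with the following properties.
\begin{itemize}
\item[(i)] $\Dv\cF_0$ is supported in a compact subset of $N$. There is a Clifford linear projection $\pi$ onto $\cF_0$, given by fibrewise integration against smooth compactly supported sections, such that for all $s$ and $u\in C_c^\infty(M_s,\widehat E)$
\begin{equation}\label{poincare}
\|w^{-1}(u-\iota\pi u)\|_{L^2(M_s)}\lesssim\|\Dv u\|_{L^2(M_s)}.
\end{equation}
\item[(ii)] There are a Hermitian endomorphism $A$ of $\cF$ and a smooth bundle map $\tau$ from $\cF$ to sections of order $w^{2-m}$, both Clifford antilinear, such that $\ker A_s=\cK_s$ and
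\begin{equation}\label{model}
\Dv(\iota+\tau A)=\iota A,\qquad\iota^*\tau=0.
\end{equation}
\end{itemize}
If $\dim\cK_s$ is locally constant, one can take $\cF_0=\cF=\cK$, $A=0$ and $\tau=0$.
\end{prop}

In the constant rank case we always make this last choice. In general, the point of \eqref{model} is that the correction to $\iota$ contains the factor $A$.

\begin{proof}
\textbf{Step 1: the bundle $\cF_0$.} If the rank is constant, put $\cC=0$ and $\cF_0=\cK$. The kernels of a smooth Fredholm family form a smooth bundle when their dimension is constant, and $\cK$ has order $1-m$ by Lemma \ref{lem:fibre}.

Otherwise $VN$ is oriented and of even rank. Its complex volume element splits $\widehat E=\widehat E^+\oplus\widehat E^-$ into invariant summands which $\Dv$ interchanges. Choose nonzero bump functions $\theta_\pm\geq0$ with disjoint supports in $(1,\infty)$. Let $\cC_s^\pm$ consist of the sections $\theta_\pm(w)p(x)$, where $p$ is a $\Gamma$-equivariant polynomial of degree at most $l$ with values in $E_s^\pm$. These form invariant bundles.

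If an element of $\cK_s$ is orthogonal to $\cC=\cC^+\oplus\cC^-$ for all $l$, then each of its two components vanishes on an open set. By unique continuation it is zero. Since $\cK_s$ is finite dimensional, some $l$ gives transversality at $s$. Surjectivity is an open condition and $S$ is compact, so we can fix $l$ such that $\cC$ is transverse. Put $\cF_0=\Dv^{-1}\cC=\cF_0^+\oplus\cF_0^-$.

\textbf{Step 2: proof of (i).} Choose $0\leq\theta\in C_c^\infty(N)$ such that $\int_{M_s}\theta\langle\cdot,\cdot\rangle$ is definite on $\cF_0$. Let $\pi$ be the orthogonal projection onto $\cF_0$ for this form. By Lemma \ref{lem:fibre}, the map $u\mapsto(\Dv u\bmod\cC_s,\pi u)$ on $W^{1,2}_{1-m/2}$ is injective with closed image. It is thus bounded from below, uniformly in $s$ by compactness. Applying this to $u-\iota\pi u$ gives \eqref{poincare}. This completes the constant rank case.

\textbf{Step 3: the bundle $\cF$.} If $u\in\cF_0^-\cap\cC^-$, then $\Dv u$ is supported in the supports of both $\theta_+(w)$ and $\theta_-(w)$. So $\Dv u=0$, and $u=0$ by unique continuation. Therefore $\cF^-=\cF_0^-\oplus\cC^-$ is a bundle. Let $\mathcal B\supset\cF_0^+$ be the positive part of $\Dv^{-1}(\cC^+\oplus\cF^-)$, and let $\mathcal G\subset\mathcal B$ be the annihilator of $\cF_0^+$. Then $\mathcal B=\cF_0^+\oplus\mathcal G$. Choose $0\leq\theta'\in C_c^\infty(N)$ such that $\int_{M_s}\theta'\langle\cdot,\cdot\rangle$ is definite on $\mathcal G$, and put
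\[
\cF^+=\cF_0^+\oplus\theta'\mathcal G,\qquad\cF=\cF^+\oplus\cF^-.
\]
The $L^2$-pairing of $\cF_0^+\oplus\mathcal G$ with $\cF_0^+\oplus\theta'\mathcal G$ is block triangular with definite diagonal blocks. So the latter sum is direct, and $\iota^*\colon\mathcal B\to\cF^+$ is bijective. All these bundles are invariant.

\textbf{Step 4: a fibrewise isomorphism.} Consider
\[
\cP_V\colon C^{k+1,\alpha}_{2-m}\oplus\cF_s\to C^{k,\alpha}_{1-m}\oplus\cF_s,\qquad(u,\varphi)\mapsto(\Dv u-\iota\varphi,\iota^*u).
\]
It has index zero by Lemma \ref{lem:fibre}. It is the sum of a half acting on $(u^+,\varphi^-)$ and a half acting on $(u^-,\varphi^+)$. The first half is bijective: its first component is onto with kernel isomorphic to $\mathcal B$, and Step 3 applies. If $(u^-,\varphi^+)$ is in the kernel of the second half, then
\[
\langle\Dv u^+-\iota\varphi^-,u^-\rangle-\langle\iota^*u^+,\varphi^+\rangle=0\qquad\text{for all }(u^+,\varphi^-).
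\]
Since the first half is onto, $(u^-,\varphi^+)=0$. Thus $\cP_V$ is a smooth family of isomorphisms.

\textbf{Step 5: proof of (ii).} Define $(j\varphi,A\varphi)=\cP_V^{-1}(0,\varphi)$, so that $\Dv j=\iota A$ and $\iota^*j=1$. By uniqueness, $j$ is Clifford linear, $A$ is Clifford antilinear and $A$ vanishes on $\cK_s$. The identity $\langle A\varphi,\varphi'\rangle=\langle\Dv j\varphi,j\varphi'\rangle$ shows that $A$ is Hermitian.

By transversality, for $\varphi\in\cF$ there is a unique $\sigma\varphi=O(w^{2-m})$ with $\Dv\sigma\varphi-\iota\varphi\in\cC$ and $\pi\sigma\varphi=0$. The map $\sigma$ is smooth and Clifford antilinear. Now $\Dv(j-\sigma A)$ takes values in $\cC$, so $j-\sigma A$ takes values in $\cF_0\subset\cF$. Applying $1-\iota\iota^*$ gives
\[
j=\iota+\tau A,\qquad\tau=(1-\iota\iota^*)\sigma .
\]
This is \eqref{model}, which in turn gives $\ker A_s\subset\cK_s$.
\end{proof}

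\subsection{The Effective Operator}

\begin{defi}
Put $\fD=\iota^*\Dh\iota$. The \textbf{effective operator} is $\fD_t=\fD+t^{-1}A$, acting on sections of $\cF$. We write $\bD_t=D\oplus\fD_t$.
\end{defi}

The operator $\fD$ is self-adjoint, and its symbol is Clifford multiplication. As $\iota$ is Clifford linear and $\tau$ is Clifford antilinear, the operators
\begin{equation}\label{B}
B_0=\Dh\iota-\iota\fD,\qquad B_1=\Dh\tau+\tau\fD
\end{equation}
are $C^\infty(S)$-linear. So they are bundle maps, with values of orders $w^{1-m}$ and $w^{2-m}$ respectively. Moreover $\iota^*B_0=0$.

\begin{lem}\label{lem:eff}
Every smooth section $\varphi$ of $\cF$ satisfies
\[
t^{1/2}\|\varphi\|_{W^{1,2}}+t^{-1/2}\|A\varphi\|+\|A\varphi\|_{W^{1,2}}\lesssim\|\varphi\|_{\fD_t}.
\]
\end{lem}

\begin{proof}
The anticommutator $\{\fD,A\}$ has order zero. Expanding the square therefore gives, for either sign,
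\[
\|\fD\xi\|+t^{-1}\|A\xi\|\lesssim\|(\fD\pm t^{-1}A)\xi\|+t^{-1/2}\|\xi\|.
\]
The upper sign with $\xi=\varphi$ bounds the first two terms. For the third, use the lower sign with $\xi=A\varphi$, the identity $(\fD-t^{-1}A)A\varphi=\{\fD,A\}\varphi-A\fD_t\varphi$, and the bound on $t^{-1/2}\|A\varphi\|$.
\end{proof}

\section{Uniform Resolvent Estimates on Orbifold Resolutions}\label{sec:res}

Put $\chi_t=\chi(\rho/\sqrt t)$. On $N$ this cuts off between $w=L$ and $w=2L$, where $L=t^{-1/2}$. We will use the following integrals over a fibre, all of which follow from $m\geq4$:
\begin{equation}\label{integrals}
\int_{w\leq2L}w^{4-2m}\lesssim|\log t|,\qquad\int_{w\leq2L}\rho\,w^{4-2m}\lesssim t^{1/2},\qquad\int_{w\geq L}w^{3-2m}\lesssim t^{1/2}.
\end{equation}
Likewise $\iota^*\chi_t^2\iota=1+O(t)$. Hence
\[
\iota_t=\chi_t\iota\,(\iota^*\chi_t^2\iota)^{-1/2}
\]
is an isometry of $L^2(S,\cF)$ into $L^2(\{\rho\leq2\sqrt t\},E_t)$, and $\|\iota_t-\chi_t\iota\|\lesssim t$.

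\begin{defi}
Let $W_t$ be the identification $E\cong E_t$ on sections supported in $\{r\geq2\sqrt t\}$. On $L^2(\{r\leq2\sqrt t\},E)$ let it be any unitary map onto the orthogonal complement of $\mathrm{im}(\iota_t)$ in $L^2(\{\rho\leq2\sqrt t\},E_t)$. Such a map exists, since both spaces are separable and infinite dimensional. The \textbf{gluing unitary} is $U_t(\psi,\varphi)=W_t\psi+\iota_t\varphi$.
\end{defi}

\begin{thm}[Resolvent Comparison]\label{thm:res}
For every choice of $W_t$,
\[
\big\|U_t^*(D_t-i)^{-1}U_t-(\bD_t-i)^{-1}\big\|\lesssim t^{1/4}.
\]
\end{thm}

The main step is to show that a section of bounded energy can concentrate near the exceptional set only along $\cF_0$.

\subsection{A Uniform Hardy Inequality}

\begin{lem}\label{lem:hardy}
Smooth sections $\psi$ of $E$ satisfy $\big\||\psi|_1\big\|\lesssim\|\psi\|_D$. Moreover, there is $R\geq1$ such that smooth sections $\psi$ of $E_t$ supported in $\{\rho\geq Rt\}$ satisfy
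\[
\|\rho^{-1/2}\psi\|\lesssim\|\rho^{1/2}D_t\psi\|+\|\psi\|.
\]
\end{lem}

\begin{proof}
Hardy's inequality on $\R^m$ has the constant $(m-2)/2\geq1$. Apply it along the normal geodesics of a thin tube around $S$, where the volume density is close to the Euclidean one. A fixed cut-off and the Weitzenb\"ock formula then give
\[
\tfrac34\|r^{-1}\psi\|\leq\|\nabla\psi\|+C\|\psi\|\leq\|D\psi\|+C'\|\psi\|.
\]
This proves the first claim. If $\psi$ vanishes near $S$, apply the inequality to $r^{1/2}\psi$. Since $|\rd r|=1$ near $S$,
\[
\tfrac34\|r^{-1/2}\psi\|\leq\|r^{1/2}D\psi\|+\tfrac12\|r^{-1/2}\psi\|+C''\|\psi\|.
\]
Together with \eqref{interior} for $D$, this gives $\|r^{1/2}|\psi|_1\|\lesssim\|r^{1/2}D\psi\|+\|\psi\|$. By \eqref{far}, replacing $D$ by $D_t$ costs a multiple of $R^{-\gamma}\|r^{1/2}|\psi|_1\|$, which is absorbed for large $R$.
\end{proof}

\begin{prop}\label{prop:hardy}
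Every smooth section $u$ of $E_t$ can be written as $u=u_0+\chi_t\iota f$, with $f$ a section of $\cF_0$ and
\[
\|\rho^{-1/2}u_0\|+\|f\|\lesssim\|u\|_{D_t}.
\]
\end{prop}

\begin{proof}
Let $\|u\|_{D_t}=1$ and regard $v=\chi_tu$ as a section on $N$. By \eqref{interior} with $p=1$ we have $\|\rho|v|_1\|\lesssim1$. By \eqref{near} and $|\rd\chi_t|\lesssim t^{-1/2}$ we have $\|\Dt v\|\lesssim t^{-1/2}$. The anticommutator
\[
\{\Dh,\Dv\}=\sum_i\cl(e_i)[\nabla_i,\Dv]+\{\Theta,\Dv\}
\]
is a vertical first order operator with bounded coefficients. So $|\{\Dh,\Dv\}v|\lesssim|\partial_xv|+|v|\lesssim\rho|v|_1$, and
\begin{equation}\label{rough}
t^{-2}\|\Dv v\|^2+\|\Dh v\|^2=\|\Dt v\|^2-t^{-1}\langle\{\Dh,\Dv\}v,v\rangle\lesssim t^{-1}.
\end{equation}

Put $f=\pi v$ and $u_0=u-\chi_t\iota f$. Then $\|f\|+\|u_0\|\lesssim1$. Fix a connection on $\cF_0$. Differentiation under the integral shows that $\nabla_if-\pi\nabla_iv$ is bounded at $s$ by $\|v\|_{L^2(M_s)}$. Since $\pi$ is Clifford linear, $\|\sum\cl(e_i)\nabla_if\|\lesssim\|\Dh v\|+\|v\|$. By \eqref{rough} and ellipticity on $S$,
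\begin{equation}\label{fbound}
\|f\|_{W^{1,2}}\lesssim t^{-1/2}.
\end{equation}

Enlarge $R$ so that $\Dv\cF_0$ is supported in $\{w\leq R\}$. On $\{w\leq2R\}$ we have $\chi_t=1$ and $u_0=v-\iota\pi v$. So \eqref{poincare} and \eqref{rough} give
\begin{equation}\label{core}
t^{-1/2}\|u_0\|_{L^2(w\leq2R)}\lesssim1,
\end{equation}
which is the claim on this region.

On $\{w\geq R\}$ we have $\Dv\iota f=0$, so by \eqref{near}
\[
|D_t(\chi_t\iota f)|\lesssim w^{1-m}\big(|\nabla f|+t^{-1/2}|f|\big).
\]
As $\int_{M_s}\rho\,w^{2-2m}\lesssim t$, the bound \eqref{fbound} yields $\|\rho^{1/2}D_tu_0\|_{L^2(\rho\geq Rt)}\lesssim1$. Put $\psi=(1-\chi(\rho/(Rt)))u_0$. The derivative of the cut-off is controlled by \eqref{core}, so $\|\rho^{1/2}D_t\psi\|\lesssim1$. Lemma \ref{lem:hardy} gives $\|\rho^{-1/2}\psi\|\lesssim1$, which is the claim on $\{\rho\geq2Rt\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:res}}

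Put $\mathcal E(u,y)=\langle D_tu,U_ty\rangle-\langle u,U_t\bD_ty\rangle$. For $u=(D_t+i)^{-1}u'$ and $y=(\bD_t-i)^{-1}y'$ one has
\[
\mathcal E(u,y)=\big\langle u',\big(U_t(\bD_t-i)^{-1}-(D_t-i)^{-1}U_t\big)y'\big\rangle .
\]
It therefore suffices to prove $|\mathcal E(u,y)|\lesssim t^{1/4}$ for smooth $u$ and $y$ with $\|u\|_{D_t}=\|y\|_{\bD_t}=1$. Proposition \ref{prop:hardy} shows that every $e\in L^2(X_t,E_t)$ satisfies
\begin{equation}\label{pair}
|\langle u,e\rangle|\lesssim\|\rho^{1/2}e\|+\|\iota^*\chi_te\|.
\end{equation}
We treat the two components of $y$ separately.

\textbf{Case 1: $y=(\psi,0)$.} Let $\eta=1-\chi(\rho/(2\sqrt t))$, so that $W_t\eta=\eta$. Then
\[
\mathcal E(u,y)=\langle D_tu,W_t(1-\eta)\psi\rangle+\langle u,D_t(\eta\psi)-\eta D\psi\rangle-\langle u,W_t(1-\eta)D\psi\rangle .
\]
The first term is $\lesssim t^{1/2}\|r^{-1}\psi\|\lesssim t^{1/2}$ by Lemma \ref{lem:hardy}. In the other two terms the right-hand entries are orthogonal to $\mathrm{im}(\iota_t)$, so $\iota^*\chi_t$ annihilates them. By \eqref{far},
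\[
\rho^{1/2}|D_t(\eta\psi)-\eta D\psi|\lesssim t^{1/4}|\psi|_1 .
\]
The section $W_t(1-\eta)D\psi$ has norm at most one and is supported where $\rho^{1/2}\leq2t^{1/4}$. So \eqref{pair} and Lemma \ref{lem:hardy} bound both terms by a multiple of $t^{1/4}$.

\textbf{Case 2: $y=(0,\varphi)$.} By Lemma \ref{lem:eff}, the function
\[
h=|\varphi|+t^{1/2}|\nabla\varphi|+t^{-1/2}|A\varphi|+|\nabla(A\varphi)|
\]
on $S$ satisfies $\|h\|\lesssim1$. Put $\varphi^\sharp=\chi_t(\iota\varphi+\tau A\varphi)$. By \eqref{integrals}, $\|\varphi^\sharp-\iota_t\varphi\|\lesssim|t\log t|^{1/2}$. Also $\|(\iota_t-\chi_t\iota)\fD_t\varphi\|\lesssim t$. It thus remains to bound $\langle u,D_t\varphi^\sharp-\chi_t\iota\fD_t\varphi\rangle$. By \eqref{model} the terms of order $t^{-1}$ cancel, and by \eqref{B} the right-hand entry equals $e_1+e_2+e_3$, where
\[
e_1=\chi_t(B_0\varphi-\tau\fD A\varphi),\qquad e_2=[\Dt,\chi_t](\iota\varphi+\tau A\varphi),\qquad e_3=\chi_tB_1A\varphi+(D_t-\Dt)\varphi^\sharp .
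\]

On $\{w\leq2L\}$ we have $t^{1/2}w\leq2$ and $\rho\leq2t^{1/2}$. Hence
\[
|\iota\varphi+\tau A\varphi|+\rho|\varphi^\sharp|_1\lesssim w^{1-m}h
\]
there. With \eqref{near} this gives $|e_3|\lesssim t^{1/2}w^{2-m}h$, so $\|e_3\|\lesssim|t\log t|^{1/2}$.

The term $e_2$ is supported in $\{L\leq w\leq2L\}$, where $t^{-1/2}w^{1-m}\leq w^{2-m}$. So $|e_1|+|e_2|\lesssim w^{2-m}h$, and the second integral in \eqref{integrals} gives $\|\rho^{1/2}(e_1+e_2)\|\lesssim t^{1/4}$. Finally, $\iota^*B_0=\iota^*\tau=0$ implies
\[
\iota^*\chi_te_1=-\iota^*(1-\chi_t^2)(B_0\varphi-\tau\fD A\varphi).
\]
Both this and $\iota^*\chi_te_2$ are integrals over $\{w\geq L\}$ of quantities bounded by a multiple of $w^{3-2m}h$. The third integral in \eqref{integrals} gives $\|\iota^*\chi_t(e_1+e_2)\|\lesssim t^{1/2}$. Applying \eqref{pair} to $e_1+e_2$ completes the proof. \qed

\section{Uniform Linear Gluing without Constant Rank}\label{sec:glue}

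From now on we identify $L^2(X_t,E_t)$ with $L^2(X,E)\oplus L^2(S,\cF)$ by means of $U_t$. Fix $z\in\R$ and $a>0$; constants may depend on both.

\begin{defi}
Let $\Pi$ be the spectral projection of $\bD_t$ for $[z-a,z+a]$. Its finite dimensional image is the \textbf{approximate kernel} $\xker$.
\end{defi}

No spectral gap is required at $z\pm a$. By self-adjointness, $\xker$ also serves as the approximate cokernel. Let $G_t\colon\mathrm{im}(D_t-z)\to\ker(D_t-z)^\perp$ be the Green operator. It has the least $L^2$-operator norm among all right-inverses on the image.

\begin{thm}[Uniform Linear Gluing]\label{thm:glue}
For all sufficiently small $t$ the following hold.
\begin{itemize}
\item[(i)] $\|u\|_{D_t}\lesssim\|(1-\Pi)(D_t-z)u\|+\|\Pi u\|$ for all $u\in W^{1,2}(X_t,E_t)$.
\item[(ii)] There is a Hermitian map $\ob_t=(\bD_t-z)|_{\xker}+O(t^{1/4})$ and an exact sequence
\[
0\to\ker(D_t-z)\xrightarrow{\ \Pi\ }\xker\xrightarrow{\ \ob_t\ }\xker\to\mathrm{coker}(D_t-z)\to0 .
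\]
\item[(iii)] Let $\mu_t$ be the least nonzero singular value of $\ob_t$, with $\mu_t=\infty$ if $\ob_t=0$. Then
\[
\mu_t^{-1}\leq\|G_t\|\lesssim1+\mu_t^{-1}.
\]
\end{itemize}
\end{thm}

\begin{proof}
Put $\cP_t=(1-\Pi)(D_t-z)+\Pi$ and $R_t=(D_t-i)^{-1}$. Then
\[
\cP_tR_t=(1-\Pi)(1+(i-z)R_t)+\Pi R_t .
\]
By Theorem \ref{thm:res}, this is $O(t^{1/4})$-close to the same expression in the resolvent of $\bD_t$. The latter is the function of $\bD_t$ which equals $(\lambda-z)/(\lambda-i)$ for $|\lambda-z|>a$ and $1/(\lambda-i)$ otherwise. Its modulus is bounded from below. So $\cP_t\colon W^{1,2}\to L^2$ is bijective and $(D_t-i)\cP_t^{-1}$ is uniformly bounded. This proves (i).

For $y\in\xker$ put $\ell y=\cP_t^{-1}y$. It is the unique section with $\Pi\ell y=y$ and $(D_t-z)\ell y\in\xker$. Define
\[
\ob_t=(D_t-z)\ell=(1+(i-z)R_t)(\cP_tR_t)^{-1}|_{\xker}.
\]
The second expression and Theorem \ref{thm:res} give the stated approximation. The map is Hermitian because $\langle\ob_ty,y'\rangle=\langle(D_t-z)\ell y,\ell y'\rangle$. Every $u\in W^{1,2}$ decomposes as
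\begin{equation}\label{split}
u=\ell\Pi u+u^\perp,\qquad u^\perp=\cP_t^{-1}(1-\Pi)(D_t-z)u,\qquad\Pi u^\perp=0 .
\end{equation}
In particular, $(D_t-z)u\in\xker$ if and only if $u=\ell\Pi u$, and then $(D_t-z)u=\ob_t\Pi u$. This gives exactness at the first three terms. For $v\in L^2$ put $u_1=\cP_t^{-1}(1-\Pi)v$. Then $v-(D_t-z)u_1\in\xker$, which gives exactness at the last term.

If $v$ lies in the image of $D_t-z$, exactness gives $v-(D_t-z)u_1=\ob_ty$ with $\|y\|\lesssim\mu_t^{-1}\|v\|$. Then $u_1+\ell y$ is a preimage of $v$, which proves the upper bound in (iii). For the lower bound, let $y$ be a unit eigenvector of $\ob_t$ with eigenvalue $\pm\mu_t$. Then $y=\ob_t\Pi G_ty$, so $1=\langle\Pi G_ty,\ob_ty\rangle\leq\mu_t\|G_t\|$.
\end{proof}

Nonlinear problems call for pointwise control. Let $\|u\|_{C^{k,\alpha}_{\beta;t}}$ be the supremum, over the balls used for \eqref{interior}, of $\rho^{-\beta}$ times the $C^{k,\alpha}$-norm on the rescaled ball.

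\begin{cor}\label{cor:holder}
Let $k\geq0$, $0<\alpha<1$, $\beta\in\R$ and $\kappa\geq\max\{0,\beta+n/2\}$. For $u\perp\xker$,
\[
\|u\|_{C^{k+1,\alpha}_{\beta;t}}+t^{-\kappa}\|u\|\lesssim\|(D_t-z)u\|_{C^{k,\alpha}_{\beta-1;t}}+t^{-\kappa}\|(D_t-z)u\|.
\]
If $\ob_t=0$, the same holds for $u\perp\ker(D_t-z)$, so $G_t$ is uniformly bounded in these norms.
\end{cor}

\begin{proof}
The interior Schauder estimate bounds the first term on the left by the first term on the right plus $\sup(\rho^{-\beta-n/2})\|u\|\lesssim t^{-\kappa}\|u\|$. Now apply parts (i) and (iii) of Theorem \ref{thm:glue}.
\end{proof}

\begin{cor}[Index Formula]
Suppose that $E$, $\widehat E$ and $E_t$ carry $\mathbb Z_2$-gradings which the identifications preserve and for which $D$, $\Dv$, $\Dh$ and $D_t$ are odd. Then $\cF$ is graded and
\[
\mathrm{ind}(D_t^+)=\mathrm{ind}(D^+)+\mathrm{ind}(\fD^+).
\]
\end{cor}

\begin{proof}
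The grading commutes with the vertical volume element. So all bundles in Proposition \ref{prop:F} are graded, and $A$ is odd. Choose $W_t$ even and $z=0$. Then $\Pi$ and $\ell$ are even, and $\ob_t$ is odd and Hermitian. Hence $\ker D_t\cong\ker\ob_t$, $\xker$ and $\ker\bD_t$ have the same graded dimension. Finally, $\fD_t^+$ and $\fD^+$ have the same symbol.
\end{proof}

\section{Asymptotics of the Linear Obstruction}\label{sec:ob}

In this section and the next, $\dim\cK_s$ is locally constant. So $\cF=\cK$, and $\bD=D\oplus\fD$ does not depend on $t$. We choose $a$ so that $[z-2a,z+2a]$ contains no eigenvalue of $\bD$ other than possibly $z$. Then
\[
\xker=\ker(D-z)\oplus\ker(\fD-z)
\]
and $\ob_t\to0$. Theorem \ref{thm:glue}(iii) now turns the sufficient condition of \cite{Maj25a} into a criterion.

\begin{cor}\label{cor:iff}
$D_t-z$ has right-inverses on its image which are uniformly bounded in $L^2$ as $t\to0$ if and only if $\ob_t=0$ for all small $t$.
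\end{cor}

To compute $\ob_t$ we need the next term of $D_t$ on the ACF. The following assumption is used only in the rest of this section.

\begin{ass}\label{ass3}
We have $\gamma\geq m-2$, and the coefficients of $t^{-1}(D_t-\Dt)$ converge locally uniformly on $N$ to those of an operator $Z$.
\end{ass}

In Example \ref{ex:interp} the limit $Z$ exists by Taylor expansion along $S$. Put $\eta=1-\chi(\rho/t)$, which equals $1-\chi(w)$ on $N$. For a smooth section $\psi$ of $E$, let $\psi_S$ be the fibrewise constant section of $E_0$ with value $\psi|_S$, regarded as a section on the end of $N$. For a section $f$ of $\cK$ we have $\iota^*B_0f=0$. By Lemma \ref{lem:fibre} there is thus a unique $f_1=O(w^{2-m})$ with
\[
\Dv f_1=-B_0f,\qquad\iota^*f_1=0 .
\]

\begin{defi}
For $\psi\in\ker(D-z)$ and $f,f'\in\ker(\fD-z)$, the \textbf{obstruction forms} are
\[
\mathfrak b(\psi,f)=\int_N\langle\Dv(\eta\psi_S),\iota f\rangle,\qquad\mathfrak w(f,f')=\int_N\langle Z\iota f,\iota f'\rangle+\int_N\langle f_1,B_0f'\rangle .
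\]
All three integrands are bounded by a multiple of $w^{3-2m}$.
\end{defi}

By Green's formula, $\mathfrak b(\psi,f)$ is the limit of the flux of $\iota f$ against $\psi_S$ through large fibre spheres. It pairs the value of $\psi$ on $S$ with the part of $\iota f$ which decays exactly like $w^{1-m}$.

\begin{thm}[Leading Order of the Obstruction]\label{thm:ob}
There are automorphisms $T_t\to1$ of $\xker$ such that the form $Q_t=\langle\ob_tT_t\,\cdot,T_t\,\cdot\rangle$ satisfies
\[
Q_t(\psi,\psi')=O(t^{m-2}),\qquad t^{1-m/2}Q_t(\psi,f)\to\mathfrak b(\psi,f),\qquad t^{-1}Q_t(f,f')\to\mathfrak w(f,f').
\]
In particular $t^{-1}\ob_t$ converges to
\[
\Omega=\begin{pmatrix}0&\mathfrak b\\ \mathfrak b^*&\mathfrak w\end{pmatrix}\ \text{ if }m=4,\qquad\Omega=\begin{pmatrix}0&0\\0&\mathfrak w\end{pmatrix}\ \text{ if }m>4 .
\]
The eigenvalues of $D_t$ in $[z-a,z+a]$ are $z+t\omega_k+o(t)$, where $\omega_k$ runs through the eigenvalues of $\Omega$ with multiplicity. A uniformly bounded right-inverse in $L^2$ can exist only if $\mathfrak b=0$ and $\mathfrak w=0$.
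\end{thm}

\begin{proof}
In \eqref{split} we have $(D_t-z)\ell\Pi u\in\xker$ and $\|u^\perp\|_{D_t}\lesssim\|(D_t-z)u\|$. The mixed terms in $\langle(D_t-z)u,u'\rangle$ therefore vanish, and
\begin{equation}\label{schur}
\big|\langle(D_t-z)u,u'\rangle-\langle\ob_t\Pi u,\Pi u'\rangle\big|\lesssim\|(D_t-z)u\|\,\|(D_t-z)u'\|.
\end{equation}
We apply this to the approximate eigensections
\[
q\psi=\eta\psi,\qquad qf=\chi(\rho)(\iota f+tf_1).
\]
Since $\|qy-U_ty\|\to0$ for $y\in\xker$, the maps $T_t=\Pi q$ tend to the identity.

By \eqref{far}, $(D_t-z)q\psi$ is supported in $\{r\geq t\}$, and as a section on $X$ it is bounded by a multiple of $t^{m-2}r^{1-m}$. Integration gives
\[
\|(D_t-z)q\psi\|^2\lesssim t^{m-2},\qquad|\langle(D_t-z)q\psi,q\psi'\rangle|\lesssim t^{m-2}.
\]
With \eqref{schur} this proves the first assertion.

For $f\in\ker(\fD-z)$ we have $(\Dh-z)\iota f=B_0f$, and hence
\[
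(D_t-z)qf=t\chi(\rho)(\Dh-z)f_1+[\Dt,\chi(\rho)](\iota f+tf_1)+(D_t-\Dt)qf .
\]
Each term is supported in $\{w\leq2/t\}$ and bounded by a multiple of $tw^{2-m}$. For the second term this is because $w\geq1/t$ on its support, and for the third it follows from \eqref{near}. Thus $\|(D_t-z)qf\|\lesssim t|\log t|^{1/2}$. Since $|qf'|\lesssim w^{1-m}$, dominated convergence gives
\[
t^{-1}\langle(D_t-z)qf,qf'\rangle\to\int_N\langle(\Dh-z)f_1+Z\iota f,\iota f'\rangle=\mathfrak w(f,f').
\]
The error in \eqref{schur} is $O(t^2|\log t|)$, so the third assertion follows.

Now move $q\psi$ to $N$. The half-density contributes a factor $t^{m/2}$, and $t^{-m/2}q\psi\to\eta\psi_S$ in $C^1_{loc}(N)$ by the last part of Assumption \ref{ass2}. Also $tD_t\to\Dv$ locally. So $t^{1-m/2}(D_t-z)q\psi$ converges pointwise to $\Dv(\eta\psi_S)$, and it is bounded by a multiple of $w^{1-m}$. Dominated convergence gives
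\[
t^{1-m/2}\langle(D_t-z)q\psi,qf\rangle\to\mathfrak b(\psi,f).
\]
The error in \eqref{schur} is $O(t^{m/2}|\log t|^{1/2})$, which proves the second assertion.

It remains to locate the eigenvalues. By Theorem \ref{thm:res}, the spectral projection of $D_t$ for $[z-a,z+a]$ converges in norm to $\Pi$, and the restriction $\Delta_t$ of $D_t-z$ to its image tends to zero. The restriction $J_t$ of $\Pi$ to that image is thus an isomorphism onto $\xker$, with $\|J_t^*J_t-1\|\to0$. By \eqref{schur},
\[
\|\Delta_t-J_t^*\ob_tJ_t\|\lesssim\|\Delta_t\|^2 .
\]
Hence $\|\Delta_t\|\lesssim\|\ob_t\|\lesssim t$, and $t^{-1}\Delta_t=J_t^*\Omega J_t+o(1)$. The last claim of the theorem follows from Corollary \ref{cor:iff}.
\end{proof}

\begin{ex}\label{ex:kummer}
Let $X=T^4/\{\pm1\}$, with the spin structure whose positive spinor bundle is trivial. Glue in Eguchi--Hanson spaces. Twist the spinors on one of them by a line bundle which has trivial holonomy at infinity and whose curvature is a nonzero anti-self-dual $L^2$-form. Here $m=4$ and $\gamma=2$.

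By the Lax--Milgram lemma, the line bundle has a section $h=\eta+h'$ with $\nabla^*\nabla h=0$, where $h'$ lies in the completion of $C_c^\infty$ in the norm $\|\nabla\cdot\|$. We have $h\neq0$, since $h'/w\in L^2$ by Hardy's inequality. On positive spinors $\Dv^2=\nabla^*\nabla$. So $f=\Dv(h\psi)$ lies in $\cK$ for each parallel positive spinor $\psi$. It is nonzero for some $\psi$, as otherwise $h$ would be parallel and the bundle flat. Identifying $\psi$ with its limit in $\ker D$, we get
\[
\mathfrak b(\psi,f)=\langle\Dv(\eta\psi),f\rangle=\|f\|^2\neq0 .
\]
Thus $\ob_t\neq0$, and $D_t$ has an eigenvalue of exact order $t$.
\end{ex}

\section{The Obstruction for the Hodge--de Rham Operator}\label{sec:hodge}

Let $X_t$ be oriented, let $g_t$ satisfy the metric conditions in \eqref{near} and \eqref{far}, and let $D_t=\rd+\rd^*$ and $z=0$. Cohomology has real or complex coefficients.

Rescaling forms by their vertical degree turns the Hodge--de Rham operator of $g^t$ into the sum of $t^{-1}\rd^{0,1}+\rd^{1,0}+t\rd^{2,-1}$ and its adjoint. The first two terms give $\Dt$, with $\Theta$ linear in the second fundamental form of the fibres. The last term is an endomorphism of size $O(\rho)$. If two metrics differ by $O(h)$, then under the positive square root isometry their Hodge--de Rham operators differ by $\Op(h)$. So Assumption \ref{ass2} holds.

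Let $\cH^q\to S$ be the flat bundle with fibres $\rH^q(M_s)$. The Leray spectral sequence of $\nu$ has $E_2^{p,q}=\rH^p(S,\cH^q)$. The next lemma agrees with the description of the adiabatic residue in \cite[Sec.~8]{Maj25a}.

\begin{lem}\label{lem:GM}
The dimension of $\cK_s$ is locally constant, and $\ker\fD\cong\bigoplus_{p\geq0,\,q>0}E_2^{p,q}$.
\end{lem}

\begin{proof}
The space of $L^2$-harmonic $q$-forms on an asymptotically conical $m$-manifold $M$ is naturally isomorphic to $\rH^q_c(M)$ for $q<m/2$, to the image of $\rH^q_c(M)\to\rH^q(M)$ for $q=m/2$, and to $\rH^q(M)$ for $q>m/2$ \cite[Thm.~1A]{HHM04}. Our links are real homology spheres. So taking cohomology classes identifies $\cK$ with $\wedge^\bullet T^*S\otimes\bigoplus_{q>0}\cH^q$.

Let $\phi$ be a family of $L^2$-harmonic forms, and let $\phi'=O(w^{1-m})$ be its Lie derivative along a horizontal lift, restricted to a fibre. Then $\phi'$ is closed and represents the Gauss--Manin derivative of $[\phi]$. By Lemma \ref{lem:fibre}, $\phi'-\iota\iota^*\phi'=\rd u+\rd^*u$ with $u=O(w^{2-m})$. So $\rd^*u$ is closed, and integration by parts shows that it vanishes. Hence $\iota^*\rd^{1,0}\iota$ is the flat differential of $\bigoplus_{q>0}\cH^q$, and $\fD$ is its sum with its adjoint. The Hodge theorem on $S$ completes the proof.
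\end{proof}

The global geometry rules out all differentials into the row $q=0$.

\begin{lem}\label{lem:degree}
The map $\nu^*\colon\rH^\bullet(S)\to\rH^\bullet(N)$ is injective, and $b_k(X_t)=b_k(X)+b_k(N)-b_k(S)$.
\end{lem}

\begin{proof}
Let $c\colon X_t\to X$ be the identity on $\{\rho\geq2\}$ and $\nu$ on $\{w\leq1\}$, and let it stretch the radius in between. It has degree one. The oriented orbifold $X$ satisfies Poincar\'e duality over $\R$, so $c^*$ is injective.

The sets $\{\rho\leq2\}\subset X_t$ and $\{r\leq2\}\subset X$ are homotopy equivalent to $N$ and $S$. By excision, $c^*$ is an isomorphism on cohomology relative to them. The long exact sequences of the two pairs combine to
\[
\cdots\to\rH^k(X)\to\rH^k(X_t)\oplus\rH^k(S)\to\rH^k(N)\to\rH^{k+1}(X)\to\cdots .
\]
As $c^*$ is injective, this splits into short exact sequences, which gives the Betti numbers. If $\nu^*\xi=0$, then $(0,\xi)=(c^*\xi',\xi'|_S)$ for some $\xi'\in\rH^k(X)$. Hence $\xi'=0$ and $\xi=0$.
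\end{proof}

\begin{thm}[Rank of the Obstruction]\label{thm:hodge}
For small $t$,
\[
\mathrm{rank}(\ob_t)=\sum_{p\geq0,\ q>0}\big(\dim E_2^{p,q}-\dim E_\infty^{p,q}\big).
\]
This number is zero if, over each component of $S$, one of the following holds.
\begin{itemize}
\item[(a)] $\cH^q\neq0$ for at most one $q>0$. This is so if $m=4$ and $b_1(M_s)=0$, and in particular if $m=4$ and the fibres are Ricci-flat.
\item[(b)] The fibres are K\"ahler with $b_1(M_s)=0$, and their K\"ahler classes form a flat section of $\cH^2$.
\end{itemize}
In these cases $\rd+\rd^*$ has a right-inverse on its image which is uniformly bounded in $L^2$ and in the norms of Corollary \ref{cor:holder}. The first positive eigenvalue of the Hodge Laplacian of $g_t$ converges to that of $D^2\oplus\fD^2$, and
\begin{equation}\label{betti}
\rH^k(X_t)\cong\rH^k(X)\oplus\bigoplus_{q>0}\rH^{k-q}(S,\cH^q).
\end{equation}
\end{thm}

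\begin{proof}
By Lemma \ref{lem:degree}, every differential into the row $q=0$ vanishes, and
\[
b_k(X_t)=b_k(X)+\sum_{q>0}\dim E_\infty^{k-q,q}.
\]
By the Hodge theorem, $\dim\ker D_t=\sum b_k(X_t)$ and $\dim\ker D=\sum b_k(X)$. Theorem \ref{thm:glue}(ii) gives $\mathrm{rank}(\ob_t)=\dim\xker-\dim\ker D_t$. The formula now follows from Lemma \ref{lem:GM}.

In case (a), any nonzero differential would end in the row $q=0$. So there is none. If $m=4$, the Hodge star on $L^2$-harmonic forms gives $b_3(M_s)=b_1(M_s)$. If $M_s$ is Ricci-flat, Bochner's formula shows that $L^2$-harmonic one-forms are parallel and hence zero, so $b_1(M_s)=0$.

In case (b) we apply Deligne's argument \cite{Del68} to the rows $q>0$. Let $\omega\in E_2^{0,2}$ be the K\"ahler class. We have $d_2\omega=0$ because $\cH^1=0$, and $d_3\omega=0$ because it lies in the row $q=0$. So multiplication by $\omega$ commutes with all differentials. The K\"ahler identities on $L^2$-harmonic forms give the hard Lefschetz theorem and the Lefschetz decomposition for $\bigoplus_{q>0}\cH^q$, centred at $q=m/2$.

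Suppose that $E_r=E_2$. Let $\xi\in E_r^{p,q}$ have primitive coefficients, with $0<q\leq m/2$. Then $\omega^{m/2-q+1}\xi=0$, so $\omega^{m/2-q+1}d_r\xi=0$. This power of $\omega$ is injective on the rows $0<q'<q$, and differentials into the row $0$ vanish. Hence $d_r\xi=0$, and $d_r=0$ by the Lefschetz decomposition. By induction $E_\infty=E_2$.

In both cases \eqref{betti} follows, and the bounds follow from Theorem \ref{thm:glue}(iii) and Corollary \ref{cor:holder}. Since $\dim\ker D_t=\dim\ker\bD$, Theorem \ref{thm:res} gives the convergence of the first positive eigenvalue.
\end{proof}

\begin{rem}
For Eguchi--Hanson fibres in $G_2$-orbifolds, \eqref{betti} is in \cite[Sec.~6]{JK21}; for complex varieties with transversal ADE singularities see \cite{Per05}. In \cite{Maj25b}, isentropicity of a codimension four $\mathrm{Spin}(7)$-resolution is shown to be equivalent to an isomorphism of graded vector spaces between $\rH^\bullet(X_t)$ and the Chen--Ruan cohomology of $X$. By the McKay correspondence of that paper, the latter is $\rH^\bullet(X)\oplus\rH^{\bullet-2}(S,\cH^2)$. The fibres there are hyperk\"ahler, so \eqref{betti} shows that every such resolution is isentropic. This hypothesis can therefore be dropped from the existence theorem of \cite{Maj25b} in codimension four. Since \eqref{betti} is a topological statement, this conclusion does not depend on the choice of norms or of the neck.
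\end{rem}

Some condition on the fibres is needed, even for $m=4$.

\begin{ex}
Let $Y\to S^3\times S^1$ be the principal $\mathrm{SU}(2)$-bundle with $c_2=1$, viewed as a bundle over $S^3$ with fibre $S^1\times S^3$. It is trivial over the product of $S^3$ with an interval, so $Y\to S^3$ has a section with a product neighbourhood. Hence $E_2^{3,0}$ survives. The Gysin sequence gives $b_3(Y)=1$, so $d_3\colon E_3^{0,3}\to E_3^{3,1}$ is nonzero.

Let $N\to S^3$ be the fibrewise connected sum of $Y$ with the Eguchi--Hanson space, with a metric that is a product on the end. The collapsing map $N\to Y$ is an isomorphism on $\cH^1$ and $\cH^3$, so the same differential is nonzero for $N$. Resolve one singular component of $S^3\times(T^4/\{\pm1\})$ by $N$, and the others by products with the Eguchi--Hanson space. Then $\ob_t$ has rank two. By Corollary \ref{cor:iff}, $\rd+\rd^*$ has no uniformly bounded right-inverse in $L^2$.
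\end{ex}

\end{document}
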